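\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The effective Kazhdan--Margulis theorem]{A short proof of the effective Kazhdan--Margulis theorem for stationary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
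Gelander, Levit and Margulis proved that a discrete stationary random subgroup of a semisimple group contains a non-trivial element of size $r$ with probability at most $\beta r^\delta$. We give a short proof of their theorem. For Lie groups it rests on a second order Taylor expansion and on Minkowski's convex body theorem. Every $\delta<\frac12$ is admissible over $\RR$ and every $\delta<1$ in positive characteristic, whatever the group. The characteristic need not be a good prime.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real semisimple Lie group $G$ with no compact factors. As usual, $G$ has finitely many components and its identity component has finite center. The starting point of the subject is the following result.

\begin{theorem}[Kazhdan--Margulis \cite{KM}]\label{thm:KM}
For a suitable identity neighborhood in $G$, every discrete subgroup has a conjugate that meets this neighborhood trivially.
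\end{theorem}

Gelander \cite{Gel} proved a probabilistic version for measure preserving actions. Gelander, Levit and Margulis \cite{GLM} made it effective and extended it to stationary actions. The purpose of this paper is to give a simpler proof of their theorem.

Fix a maximal compact subgroup $K$, and write $\mathrm{B}_r$ for the ball of radius $r$ around the identity $e$ in some left-invariant Riemannian metric. Throughout, $\mu$ is an arbitrary bi-$K$-invariant probability measure whose support generates $G$. A standard Borel $G$-space $Z$ with a probability measure $\nu$ is \emph{$\mu$-stationary} when $\mu*\nu=\nu$.

\begin{theorem}\label{thm:real}
Let $0<\delta<\frac12$. There are $\beta,\rho>0$, depending only on $G$, the metric and $\delta$, with the following property. If $(Z,\nu)$ is $\mu$-stationary and almost every stabilizer $G_z$ is discrete, then
\[
\nu(\{z : G_z\cap \mathrm{B}_r\neq\{e\}\})\le \beta r^\delta\qquad \forall\, 0<r<\rho .
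\]
\end{theorem}

This contains \cite[Theorem 1.2]{GLM} together with the bound
\[
\delta\ge(3\,\mathrm{ht}(\fg)\dim G)^{-(\mathrm{rank}(K)+1)}
\]
given there, in which $\mathrm{ht}(\fg)\ge1$ is the largest height of a root. The cusp of $\mathrm{SL}_2(\RR)/\mathrm{SL}_2(\ZZ)$ shows that an exponent valid for all groups cannot exceed $1$.

\subsection*{The positive characteristic case}

Now let $k$ be a local field of characteristic $p>0$, with valuation ring $\OO$, maximal ideal $\fm$ and residue field of order $q$. Let $G=\GG(k)$, where the $k$-group $\GG$ is connected, simply connected and semisimple, and has no $k$-anisotropic factors. As in \cite[Theorem 8.1]{GLM}, the maximal compact subgroup $K$ is taken to be good, i.e.\ the stabilizer of a special vertex of the building, and $\mu$ is as above. We choose a realization\footnote{One exists because $K$ preserves an $\OO$-lattice in any representation. The congruence filtrations of two realizations agree up to a bounded shift, which affects only the constants.} $\GG\le \mathrm{GL}_N$ in which $K=\GG(\OO)$, and write $\GG(\fm^i)$ for the congruence subgroups.

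\begin{theorem}\label{thm:charp}
Let $0<\delta<1$. There is $\beta>0$, independent of $\mu$, such that if $(Z,\nu)$ is $\mu$-stationary and almost every stabilizer is discrete, then
\[
\nu(\{z : G_z\cap \GG(\fm^i)\neq\{e\}\})\le \beta q^{-\delta i}\qquad \forall\, i\ge1 .
\]
\end{theorem}

In \cite[Theorem 1.4]{GLM} this estimate is obtained for good primes $p$, with the bound $\delta\ge \mathrm{ht}(\fg)^{-2}(\dim G)^{-5}$. Over non-Archimedean fields of characteristic zero there are no small discrete subgroups, so there is nothing to prove.

\subsection*{The key inequality}

We linearize a discrete subgroup $\Gamma\le G$ by setting
\[
L(\Gamma)=\exp^{-1}(\Gamma)\subset\fg=\mathrm{Lie}(G)\qquad\text{or}\qquad L(\Gamma)=\{\gamma-1:\gamma\in\Gamma\}\subset \mathrm{M}_N(k)
\]
in the real case and in positive characteristic, respectively. The space $\fg$ carries the Euclidean norm defined by the Killing form and the Cartan involution of $K$. The space $\mathrm{M}_N(k)$ carries the maximum norm, a uniformizer having absolute value $q^{-1}$. In both cases $G$ acts linearly by conjugation, written $g\cdot X$, and $K$ acts by isometries. The conjugate $\Gamma^g=g\Gamma g^{-1}$ satisfies $L(\Gamma^g)=g\cdot L(\Gamma)$.

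For a subset $S$ of either space put $\lambda(S)=\inf\{\|X\|:0\ne X\in S\}$. The \emph{discreteness radius} of $\Gamma$ is
\[
\II(\Gamma)=\min\{1,\lambda(L(\Gamma))\}>0 .
\]

\begin{theorem}[The key inequality]\label{thm:key}
Let $0<\delta<\frac12$ in the real case and $0<\delta<1$ in positive characteristic. There are a compactly supported probability measure $\sigma$ on $G$ and a constant $b$ such that, for all discrete $\Gamma\le G$,
\[
\int_G \II(\Gamma^g)^{-\delta}\dd\sigma(g)\le \tfrac12\,\II(\Gamma)^{-\delta}+b .
\]
\end{theorem}

\subsection*{Relation to earlier work}

The plan of deducing the main theorems from such an inequality is that of \cite{GLM}, where $\sigma$ is the invariant measure on one double coset of $K$. Their inequality has been applied in \cite{FG} and extended in \cite{BGL,GMSY}. We know of no earlier independent proof of it, or of the main theorems.

The proof in \cite[\S\S3--7 and Appendix]{GLM} bounds the probability that a nilpotent subalgebra is almost non-transverse to a parabolic one. It goes through orders of vanishing of matrix coefficients, sublevel sets of $(C,\alpha)$-good functions, generic transversality and, in positive characteristic, the Springer isomorphism. None of these steps is needed here, and no result of \cite{GLM} is used.

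Over $\RR$ we note that the nearly shortest elements of $\Gamma$ commute, so their logarithms generate a lattice in an \emph{abelian} subalgebra. A direct computation shows that a small random step expands volume in every such subalgebra. This computation is the source of the uniform exponent. It is in the spirit of Kostant \cite{Kos} and Kempf--Ness \cite{KN}. To pass from volumes to shortest vectors we use the method of Eskin--Margulis--Mozes \cite{EMM} and Eskin--Margulis \cite{EM}, in the form given to it by Benoist--Quint \cite{BQ}.

In positive characteristic we place the small elements in a unipotent radical by Gille's theorem \cite{Gil}, as is done in \cite{SG} and \cite{GLM}. A random walk acts on its Lie algebra by block triangular matrices, and the Weyl symmetry of spherical functions controls the diagonal blocks.

Lie groups are assumed connected from now on, except in Remark \ref{rem:components}.

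\section{Averaging operators and stationary measures}\label{sec:averaging}

For a probability measure $\sigma$ on $G$ and a function $F\ge0$ on a $G$-space, write $A_\sigma F(z)=\int F(gz)\dd\sigma(g)$. The goal of this section is the following bound, in which $\sigma$ need not be related to $\mu$.

\begin{prop}\label{prop:moment}
Let $(Z,\nu)$ be $\mu$-stationary. Let $F:Z\to[0,\infty)$ be a $K$-invariant Borel function such that $g\mapsto F(gz)$ is continuous for each $z$. If $A_\sigma F\le\frac12F+b$ for some probability measure $\sigma$ and some $b\ge 0$, then $\int F\dd\nu\le 2b$.
\end{prop}

\subsection*{Harmonic functions}

Let $T$ be a maximal split torus compatible with $K$, let $M$ be its centralizer in $G$, and let $W$ be the relative Weyl group. Integration over $K$ is always against the Haar probability measure. We use two standard facts; see \cite{Hel} for Lie groups, and \cite[\S3.3]{Tit} and \cite[\S IV]{Car} otherwise.
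\begin{enumerate}
\item One has $G=KMK$. The group $W$ has representatives in $K$, and it fixes only the identity of the abelian group $M/(M\cap K)$.
\item Convolution of bi-$K$-invariant probability measures is commutative.
\end{enumerate}

The next lemma goes back to Furstenberg \cite{Fur}. We include a proof by the well-known variance argument for the Choquet--Deny theorem (compare \cite{Rau}).

\begin{lemma}\label{lem:liouville}
A bounded continuous bi-$K$-invariant function $h:G\to\RR$ satisfying $h(g)=\int h(gx)\dd\mu(x)$ for all $g$ is constant.
\end{lemma}

\begin{proof}
The semigroup generated by $\supp\mu$ is bi-$K$-invariant. If it contains $a\in M$ then it contains the Weyl conjugates of $a$. Their product lies in $K$ by (1), so it contains $a^{-1}$ as well. As $G=KMK$, this semigroup is a group. Replacing $\mu$ by $\sum_{m\ge1}2^{-m}\mu^{*m}$, we may therefore assume that $\supp\mu=G$.

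On bounded bi-$K$-invariant functions consider the operators
\[
P_xf(g)=\int_Kf(g\kappa x)\dd\kappa,\qquad P=\int_G P_x\dd\mu(x).
\]
They commute by (2), and $Ph=h$. Hence $P$ fixes each function $P_xh-h$. Put $u=\int(P_xh-h)^2\dd\mu(x)$. Jensen's inequality gives
\[
u\le Pu\qquad\text{and}\qquad u=\int_G(P_xh)^2\dd\mu(x)-h^2\le P(h^2)-h^2 .
\]
Thus $mu\le\sum_{i=0}^{m-1}P^iu\le P^m(h^2)-h^2\le\|h\|_\infty^2$ for all $m$, and so $u=0$. Since $P_xh(e)=h(x)$, the equation $u(e)=0$ says that $h=h(e)$ on $\supp\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
For $t>0$ put $h(g)=\int\min\{F(gz),t\}\dd\nu(z)$. The measure $\nu=\mu*\nu$ is $K$-invariant, so $h$ satisfies the hypotheses of Lemma \ref{lem:liouville} and is constant. Iterating the assumption gives $A_\sigma^mF\le2^{-m}F+2b$. Therefore
\[
\int_Z\min\{F,t\}\dd\nu=\int_G h\dd\sigma^{*m}\le\int_Z\min\{2^{-m}F+2b,\,t\}\dd\nu .
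\]
Let $m\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Lattices in abelian subalgebras}\label{sec:abelian}

In this section $G$ is a Lie group, $n=\dim\fg$ and $0<\delta<\frac12$. A \emph{commuting lattice} is a non-zero discrete subgroup of $(\fg,+)$ whose span is an abelian subalgebra. The action of $G$ preserves this class. We prove a linear model of the key inequality.

\begin{theorem}\label{thm:lattices}
There is a finitely supported probability measure $\sigma$ on $G$ such that every commuting lattice $\Lambda$ satisfies
\[
\int_G\lambda(g\cdot\Lambda)^{-\delta}\dd\sigma(g)\le\tfrac12\,\lambda(\Lambda)^{-\delta}.
\]
\end{theorem}

\subsection*{Expansion of volume}

Let $\fg=\mathfrak{k}\oplus\fp$ be the Cartan decomposition and $\theta$ its involution. Put $X^*=-\theta X$, so that $\ad X^*$ is the adjoint of $\ad X$. In particular $\ad Y$ is symmetric for $Y\in\fp$. Fix an orthonormal basis $Y_1,\dots,Y_d$ of $\fp$.

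Let $\fa\ne0$ be any abelian subalgebra of $\fg$, with orthonormal basis $X_1,\dots,X_j$, and let $\pi$ be the orthogonal projection onto $\fa^\perp$. For $Y\in\fp$ define
\[
\ell(Y)=\sum_{i=1}^j\langle[Y,X_i],X_i\rangle,\qquad Q(Y)=\sum_{i=1}^j\|\pi[Y,X_i]\|^2 .
\]

\begin{lemma}\label{lem:bracket}
There is $\varepsilon>0$, independent of $\fa$, such that
\[
\sum_{l=1}^dQ(Y_l)\ge\varepsilon\qquad\text{and}\qquad\sum_{l=1}^d\ell(Y_l)^2\le4j\sum_{l=1}^dQ(Y_l).
\]
\end{lemma}

\begin{proof}
If $\sum_lQ(Y_l)=0$ then $\fp$ normalizes $\fa$. As $G$ has no compact factors, $\fp$ generates $\fg$. So $\fa$ is a non-zero abelian ideal, which is impossible. The first inequality follows because the set of commuting orthonormal $j$-tuples is compact for each $j\le n$.

For the second, put $H_i=[X_i,X_i^*]\in\fp$. For all $Y\in\fp$ and $X\in\fa$ we have
\[
\langle H_i,Y\rangle=\langle X_i,[Y,X_i]\rangle\qquad\text{and}\qquad\langle H_i,X\rangle=\langle X_i,[X,X_i]\rangle=0 .
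\]
Thus $\ell(Y)=\langle\sum_iH_i,Y\rangle$ and $H_i\in\fa^\perp$. The vector $\frac12(X_i+X_i^*)$ lies in $\fp$ and has norm at most $1$, and the map $Y\mapsto\pi[Y,X_i]$ sends it to $-\frac12H_i$. The operator norm of this map is at most its Hilbert--Schmidt norm, so $\|H_i\|^2\le4\sum_l\|\pi[Y_l,X_i]\|^2$. Hence
\[
\sum_l\ell(Y_l)^2=\Big\|\sum_iH_i\Big\|^2\le j\sum_i\|H_i\|^2\le4j\sum_lQ(Y_l).\qedhere
\]
\end{proof}

Write $|\Delta|$ for the covolume of a discrete subgroup $\Delta\le\fg$ in its span, with the convention $|\{0\}|=1$.

\begin{prop}\label{prop:volume}
There is a finitely supported probability measure $\tau$ on $G$ such that every commuting lattice $\Delta$, of any rank $j$, satisfies
\[
\int_G|g\cdot\Delta|^{-\delta/j}\dd\tau(g)\le\frac1{2n}\,|\Delta|^{-\delta/j}.
\]
\end{prop}

\begin{proof}
Let $\fa$ be the span of $\Delta$ and put $J(g)=|g\cdot\Delta|/|\Delta|$. Take a unit vector $Y\in\fp$ and let $A=\ad Y$. As $A$ is symmetric, $J(\exp tY)^2$ is the determinant of the matrix with entries
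\[
\langle e^{tA}X_i,e^{tA}X_{i'}\rangle=\langle X_i,X_{i'}\rangle+2t\langle AX_i,X_{i'}\rangle+2t^2\langle AX_i,AX_{i'}\rangle+O(t^3).
\]
Here and below the error terms are uniform in $\fa$ and $Y$. Now use the expansion $\log\det(1+E)=\operatorname{tr}E-\frac12\operatorname{tr}E^2+O(\|E\|^3)$ and the identity
\[
\sum_i\|AX_i\|^2-\sum_{i,i'}\langle AX_i,X_{i'}\rangle^2=Q(Y).
\]
They give
\[
\log J(\exp tY)=t\,\ell(Y)+t^2Q(Y)+O(t^3).
\]
Let $\tau_t$ be the uniform measure on the $2d$ elements $\exp(\pm tY_l)$. The terms linear in $t$ cancel on averaging, and Lemma \ref{lem:bracket} yields
\begin{align*}
\int_GJ^{-\delta/j}\dd\tau_t&=1-\frac{\delta t^2}{jd}\sum_{l=1}^d\Big(Q(Y_l)-\frac{\delta}{2j}\,\ell(Y_l)^2\Big)+O(t^3)\\
&\le1-\frac{\delta(1-2\delta)\varepsilon}{nd}\,t^2+O(t^3).
\end{align*}
For a small fixed $t>0$ this is at most a constant $c<1$ independent of $\Delta$. Take $\tau=\tau_t^{*m}$ with $c^m\le\frac1{2n}$.
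\end{proof}

\subsection*{From volumes to shortest vectors}

We need two facts about a discrete subgroup $\Lambda$ of a Euclidean space. First, by Minkowski's convex body theorem, every subgroup $\Delta\le\Lambda$ of rank $j\ge1$ satisfies
\begin{equation}\label{eq:minkowski}
\lambda(\Lambda)\le\sqrt j\,|\Delta|^{1/j}.
\end{equation}
Second, call $\Delta$ \emph{primitive} if it is the intersection of $\Lambda$ with a subspace. Any two primitive subgroups satisfy
\begin{equation}\label{eq:submodular}
|\Delta\cap\Delta'|\,|\Delta+\Delta'|\le|\Delta|\,|\Delta'|,
\end{equation}
compare \cite[Lemma 5.6]{EMM}. Indeed, projecting orthogonally to $\Delta\cap\Delta'$ divides all four covolumes by $|\Delta\cap\Delta'|$. This reduces \eqref{eq:submodular} to the inequality $\|v\wedge v'\|\le\|v\|\|v'\|$ for decomposable multivectors.

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
Take $\tau$ from Proposition \ref{prop:volume}. Let $D\ge1$ bound the operator norms of $g^{\pm1}$ on $\fg$ for all $g\in\supp\tau$, and fix $R>D^{2n}$. For a commuting lattice $\Delta$ of rank $j$ put $\phi(\Delta)=R^{-j}|\Delta|^{1/j}$, and define
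\[
f(\Lambda)=\min_{0\ne\Delta\le\Lambda}\phi(\Delta).
\]
The minimum exists because the exterior powers of $\Lambda$ are discrete, and it is attained at a primitive subgroup. Subgroups of rank one and \eqref{eq:minkowski} show that
\begin{equation}\label{eq:comparable}
f(\Lambda)\le\lambda(\Lambda)\le\sqrt n\,R^nf(\Lambda).
\end{equation}

Call a non-zero primitive $\Delta\le\Lambda$ \emph{short} if $\phi(\Delta)\le D^2f(\Lambda)$. There is at most one short subgroup of each rank. For if $\Delta\ne\Delta'$ are short of rank $j$, their intersection and sum have ranks $j-i$ and $j+i$ with $i\ge1$, and \eqref{eq:submodular} gives
\[
R^{(j-i)^2+(j+i)^2}f(\Lambda)^{2j}\le|\Delta\cap\Delta'|\,|\Delta+\Delta'|\le|\Delta|\,|\Delta'|\le R^{2j^2}D^{4j}f(\Lambda)^{2j}.
\]
Then $R^{2i^2}\le D^{4j}$, contrary to the choice of $R$.

An element $g\in\supp\tau$ changes $\phi$, and hence $f$, by a factor between $D^{-1}$ and $D$. So $f(g\cdot\Lambda)=\phi(g\cdot\Delta)$ for some short $\Delta\le\Lambda$. By Proposition \ref{prop:volume},
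\[
\int_Gf(g\cdot\Lambda)^{-\delta}\dd\tau\le\sum_{\Delta\text{ short}}\int_G\phi(g\cdot\Delta)^{-\delta}\dd\tau\le\frac1{2n}\sum_{\Delta\text{ short}}\phi(\Delta)^{-\delta}\le\tfrac12f(\Lambda)^{-\delta}.
\]
In view of \eqref{eq:comparable}, the measure $\sigma=\tau^{*m}$ is as required once $2^{-m}(\sqrt n\,R^n)^\delta\le\frac12$.
\end{proof}

\section{The unipotent radical in positive characteristic}\label{sec:unipotent}

In this section $k$ has positive characteristic and $0<\delta<1$. Let $B=MU$ be a minimal parabolic subgroup with unipotent radical $U$, so that $G=KB$. The Lie algebra $\fu\subset\mathrm{M}_N(k)$ of $U$ is the sum of the root spaces $\fg_\alpha$ over the positive relative roots $\alpha$. For $g\in G$ put
\[
\Theta(g)=\sup_{0\ne X\in\fu}\frac{\|X\|}{\|g\cdot X\|}.
\]
The counterpart of Theorem \ref{thm:lattices} is the following.

\begin{theorem}\label{thm:unipotent}
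There is a compactly supported right-$K$-invariant probability measure $\sigma$ on $G$ with $\int_G\Theta^\delta\dd\sigma\le\frac12$.
\end{theorem}

\subsection*{Expansion of a single root}

For a character $\xi\in X^*(T)$, the function $|\xi|$ extends uniquely to a continuous homomorphism $\chi_\xi:B\to\RR_{>0}$ trivial on $U$. Extend the definition to $\xi\in X^*(T)\otimes\RR$ so that $\log\chi_\xi$ is linear in $\xi$, and extend $\chi_\xi$ to a continuous left-$K$-invariant function on $G=KB$. Put $\varrho=\frac12\sum_{\alpha>0}(\dim\fg_\alpha)\alpha$. The Weyl symmetry of spherical functions (\cite[Chapter III]{Mac}, \cite[\S IV]{Car}) states that
\begin{equation}\label{eq:weyl}
\int_K\chi_{w\xi-\varrho}(g\kappa)\dd\kappa=\int_K\chi_{\xi-\varrho}(g\kappa)\dd\kappa
\end{equation}
for all such $\xi$, all $w\in W$ and all $g\in G$. Fix any $s\in T$ with $|\alpha(s)|\ne1$ for every root $\alpha$.

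\begin{lemma}\label{lem:root}
Every positive root $\alpha$ satisfies $\int_K\chi_\alpha(s\kappa)^{-\delta}\dd\kappa<1$.
\end{lemma}

\begin{proof}
Let $w$ be the reflection in $\alpha$, so that $\varrho-w\varrho=d\alpha$ for some $d\in\RR$. The left side is the sum, with multiplicities, of the positive roots that $w$ makes negative. One of these is $\alpha$, hence $d\ge1$. By \eqref{eq:weyl} with $\xi=\varrho$, the continuous function $\psi(\kappa)=\chi_\alpha(s\kappa)^{-d}$ has integral $1$. It is not constant, since $\psi(e)\ne1$. As $0<\delta/d<1$, the strict Jensen inequality gives $\int_K\psi^{\delta/d}\dd\kappa<1$.
\end{proof}

\subsection*{Products of triangular matrices}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
Let $\kappa_1,\kappa_2,\dots$ be independent uniform elements of $K$ and put $g_m=s\kappa_m\cdots s\kappa_1$. We show that $\EE\,\Theta(g_m)^\delta\to0$. The law of $g_m$ for a large $m$ will then serve as $\sigma$.

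Choose a Borel decomposition $s\kappa=c(\kappa)y(\kappa)$ with $c(\kappa)\in K$ and $y(\kappa)\in B$. Define $\kappa_1'=\kappa_1$ and $\kappa_{i+1}'=\kappa_{i+1}c(\kappa_i')$. These elements are again independent and uniform. So the $y_i=y(\kappa_i')$ are independent and identically distributed in the compact set $B\cap KsK$. Moreover $g_m=c(\kappa_m')y_m\cdots y_1$. Hence $\Theta(g_m)$ is the operator norm of $y_1^{-1}\cdots y_m^{-1}$ on $\fu$.

Changing the norm on $\fu$ changes this operator norm by a bounded factor. Since $M/T$ is compact, we may give each $\fg_\alpha$ the norm $X\mapsto\sup_{a\in M}\chi_\alpha(a)^{-1}\|a\cdot X\|$. Every $a\in M$ multiplies it by exactly $\chi_\alpha(a)$.

Order the positive roots by height. An element $y\in B$ acts on $\fu=\bigoplus\fg_\alpha$ by a block triangular matrix $(y_{\alpha\alpha'})$, and the diagonal blocks are identities when $y\in U$. Thus $\|y_{\alpha\alpha}\|=\chi_\alpha(y)$. Consider the real matrix $E$ with entries
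\[
E_{\alpha\alpha'}=\EE\,\|(y_1^{-1})_{\alpha\alpha'}\|^\delta .
\]
It is triangular, and its diagonal entries lie in $(0,1)$ by Lemma \ref{lem:root}. Therefore $E^m\to0$. Finally, block multiplication, subadditivity of $t\mapsto t^\delta$ and independence give
\[
\EE\,\|(y_1^{-1}\cdots y_m^{-1})_{\alpha\alpha'}\|^\delta\le(E^m)_{\alpha\alpha'}.\qedhere
\]
\end{proof}

\section{Small elements and the key inequality}\label{sec:key}

We now prove Theorem \ref{thm:key}, with $\sigma$ taken from Theorem \ref{thm:lattices} or Theorem \ref{thm:unipotent}. Let $D\ge1$ bound the operator norms of $g^{\pm1}$ on $\fg$, respectively on $\mathrm{M}_N(k)$, for all $g\in\supp\sigma$. Given a discrete subgroup $\Gamma$, write $r=\II(\Gamma)$. Then
\[
D^{-1}r\le\II(\Gamma^g)\le Dr\qquad\forall g\in\supp\sigma .
\]
It suffices to find $r_0>0$, independent of $\Gamma$, such that
\begin{equation}\label{eq:thin}
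\int_G\II(\Gamma^g)^{-\delta}\dd\sigma(g)\le\tfrac12\,r^{-\delta}\qquad\text{whenever }r<r_0 .
\end{equation}
Indeed, for $r\ge r_0$ the integral is at most $b=(D/r_0)^\delta$.

Assume that $r<D^{-2}$, and consider the set of nearly shortest vectors
\[
S=\{X\in L(\Gamma):0<\|X\|\le D^2r\}.
\]
If $g\in\supp\sigma$ or $g=e$, then $\II(\Gamma^g)\le Dr<1$. So $\II(\Gamma^g)=\|g\cdot X\|$ for some non-zero $X\in L(\Gamma)$, and this $X$ lies in $S$. In other words
\begin{equation}\label{eq:S}
\II(\Gamma^g)=\lambda(g\cdot L(\Gamma))=\lambda(g\cdot S)\qquad\forall g\in\supp\sigma\cup\{e\}.
\end{equation}

\subsection*{The real case}

We use the commutator estimate that underlies the Zassenhaus lemma. For $X,Y$ near $0\in\fg$ write
\[
\exp(X)\exp(Y)\exp(-X)\exp(-Y)=\exp V(X,Y).
\]
The map $V$ is smooth and vanishes when $X=0$ or $Y=0$. Hence $\|V(X,Y)\|\le C\|X\|\|Y\|$ for a constant $C$. If $V(X,Y)=0$ then $e^{\ad X}Y=Y$, by local injectivity of $\exp$, and so $[X,Y]=\log(e^{\ad X})Y=0$.

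\begin{proof}[Proof of \eqref{eq:thin} for Lie groups]
Let $r$ be small and take $X,Y\in S$. The vector $V(X,Y)$ belongs to $L(\Gamma)$ and has norm at most $CD^4r^2<r$. It must vanish, so $[X,Y]=0$.

The exponential map is a homomorphism on an abelian subalgebra. Hence the additive group $\Lambda$ generated by $S$ is contained in $L(\Gamma)$. In particular it is discrete, so it is a commuting lattice. Since $S\subset\Lambda\subset L(\Gamma)$, Equation \eqref{eq:S} gives $\lambda(\Lambda)=r$ and $\lambda(g\cdot\Lambda)=\II(\Gamma^g)$ for all $g\in\supp\sigma$. Now apply Theorem \ref{thm:lattices}.
\end{proof}

\subsection*{The positive characteristic case}

A local field of characteristic $p$ has $[k:k^p]=p$, so the following result applies for every $p$.

\begin{theorem}[Gille {\cite[Theorem 2]{Gil}}]\label{thm:gille}
Let $k$ be a field of characteristic $p>0$ with $[k:k^p]\le p$, and let $\GG$ be a simply connected semisimple $k$-group. Each unipotent subgroup of $\GG(k)$ lies in the unipotent radical of a parabolic $k$-subgroup.
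\end{theorem}

\begin{proof}[Proof of \eqref{eq:thin} in positive characteristic]
As $D^2r<1$, the set $1+S$ is contained in $\Gamma\cap\GG(\fm)$. This is a discrete subgroup of a pro-$p$ group, hence a finite $p$-group, hence unipotent. The unipotent radical of any parabolic $k$-subgroup lies in that of a minimal one, and $G=KB$. So Theorem \ref{thm:gille} places $1+S$ in a $K$-conjugate of $U$. Since $\sigma$ is right-$K$-invariant, conjugating $\Gamma$ by $K$ changes neither side of \eqref{eq:thin}. We may thus assume that $1+S\subset U$.

The group $U$ is an analytic submanifold of $\mathrm{M}_N(k)$ with tangent space $\fu$ at $1$. So if $r$ is below a threshold independent of $\Gamma$, then each $X\in S$ has an approximation $X'\in\fu$ with $\|X-X'\|<D^{-2}\|X\|$. For $g\in\supp\sigma\cup\{e\}$ this gives
\[
\|g\cdot X-g\cdot X'\|<D^{-1}\|X\|\le\|g\cdot X\|,
\]
and therefore $\|g\cdot X\|=\|g\cdot X'\|$ by the ultrametric inequality. It follows that $\|g\cdot X\|\ge\|X\|/\Theta(g)\ge r/\Theta(g)$. By \eqref{eq:S} we get $\II(\Gamma^g)^{-\delta}\le\Theta(g)^\delta r^{-\delta}$. Now apply Theorem \ref{thm:unipotent}.
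\end{proof}

This completes the proof of Theorem \ref{thm:key}.

\subsection*{Effective discreteness of stabilizers}

\begin{proof}[Proof of Theorems \ref{thm:real} and \ref{thm:charp}]
The points with discrete stabilizer form an invariant conull Borel set, and we restrict to it. The Borel function $F(z)=\II(G_z)^{-\delta}$ is $K$-invariant. It is continuous along orbits, because the operator norms of $g^{\pm1}$ tend to $1$ as $g\to e$. Since $G_{gz}=(G_z)^g$, Theorem \ref{thm:key} says that $A_\sigma F\le\frac12F+b$. Proposition \ref{prop:moment} and Markov's inequality give
\[
\nu(\{z:\II(G_z)\le t\})\le2b\,t^\delta\qquad\forall\, t>0,
\]
where $b$ depends neither on $\mu$ nor on $(Z,\nu)$.

In the real case there are $C,\rho>0$ such that $\mathrm{B}_r\subset\exp\{X:\|X\|\le Cr\}$ for all $r<\rho$. So $G_z\cap\mathrm{B}_r\ne\{e\}$ implies $\II(G_z)\le Cr$, and we take $\beta=2bC^\delta$. In positive characteristic $G_z\cap\GG(\fm^i)\ne\{e\}$ implies $\II(G_z)\le q^{-i}$, and we take $\beta=2b$.
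\end{proof}

\begin{remark}\label{rem:components}
Suppose that the Lie group $G$ has finitely many components. Then $K$ meets all of them. Hence $\mu=\mu^0*\eta_K$, where $\eta_K$ is the Haar probability measure of $K$ and $\mu^0$ is the normalized restriction of $\mu$ to the identity component $G^0$. The measure $\mu^0$ is bi-$K^0$-invariant and its support generates $G^0$. As $\nu$ is $K$-invariant, it is $\mu^0$-stationary. So Theorem \ref{thm:real} for $G$ follows from the same theorem for $G^0$.
\end{remark}

\end{document}
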